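\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\V{\mathbb{V}}
\def\W{\mathbb{W}}
\def\PP{\mathbb{P}}
\def\Bp{\mathbb{B}_+}
\def\OO{\mathcal{O}}
\def\Exc{\mathcal{E}}
\def\Orb{\mathbb{O}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fn{\mathfrak{n}}
\def\fm{\mathfrak{m}}
\def\fs{\mathfrak{s}}
\def\fc{\mathfrak{c}}
\newcommand{\Om}[1]{\Omega^{#1}_{\bar V}(\log D)}

\title{Optimal degrees of intermediate hyperbolicity for variations of Hodge structure}
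\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the complement $V$ of a normal crossing divisor $D$ in a projective manifold $\bar V$ of dimension $n$, carrying a complex polarizable variation of Hodge structure with generically immersive period map. We show that, over the immersive locus, the augmented base locus attached to $\Om p$ lies in the exceptional locus of a real analytic Gauss map. The local monodromy is arbitrary. When the period map is a logarithmic immersion the two loci coincide, and this determines all the degrees $p$ for which $\Om p$ is Viehweg-big.

Assume that the period map does not dominate a bounded symmetric domain. We deduce that $\Om p$ is Viehweg-big for $p\geq\lfloor n/2\rfloor$ if the monodromy is $\Q$-simple, and for $p>\frac{103}{405}n$ if it is absolutely simple. The first bound is optimal in every dimension, and the constant in the second is optimal.
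\end{abstract}

\section{Introduction}

A generically immersive period map forces the logarithmic cotangent and canonical bundles of its source to be positive \cite{Zuo,BKT,BC}. Rapion \cite{Rap} extended this study to logarithmic forms of intermediate degree. In this article we determine from which degree these forms become generically ample.

Throughout, $\bar V$ is a connected complex projective manifold of dimension $n$, $D$ is a normal crossing divisor, $V:=\bar V\setminus D$, and $1\leq p\leq n$. We fix a complex polarizable variation of Hodge structure ($\C$-PVHS) $\V$ on $V$, with Higgs field $\theta$. The Zariski open set $V^\circ\subset V$ where the period map is immersive is assumed to be nonempty.

\subsection{Bigness}

A vector bundle $B$ on $\bar V$ is \emph{Viehweg-big} if $\Sym^bB\otimes A^{-1}$ is generically generated by global sections for some $b>0$ and some ample line bundle $A$. For quasi-unipotent local monodromy, Rapion proves that $\Om p$ is Viehweg-big once $p$ exceeds an integer computed from the Higgs field at one point \cite[Theorem 1.2]{Rap}. For locally symmetric varieties, the optimal integer $l$ is found in \cite[Theorem 1.5]{Rap}. It can be as large as $n-1$. Our first results show that other varieties behave much better.

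Let $\fg$ be the derived Lie algebra of the algebraic monodromy group of $\V$. It is semisimple and defines a subvariation of $\End\V$, with gradings $\fg_x=\bigoplus_j\fg_x^j$. We write
\[T_x:=\theta(T_{V,x})\subset\fg_x^{-1}.\]
We call the period map \emph{dominant} if $T_x=\fg_x^{<0}$ for $x\in V^\circ$. It then identifies $V^\circ$ locally with a bounded symmetric domain. The following irreducibility hypothesis keeps the statements short (Theorem \ref{thm:general} does without it):

\medskip
$(*)$ the local system $\V$ is defined over a subfield of $\C$ over which $\fg$ is simple.

\begin{thm}\label{thm:half}
Assume $(*)$, and that the period map is not dominant. Then $\Om p$ is Viehweg-big for every $p\geq\lfloor n/2\rfloor$.

For every $n$ there is an example, with $D=\emptyset$, in which $\Omega^p_V$ is Viehweg-big for no smaller $p$.
\end{thm}

\begin{thm}\label{thm:simple}
Assume that $\fg$ is simple over $\C$, and that the period map is not dominant. Then $\Om p$ is Viehweg-big for every $p>\frac{103}{405}n$. If $\fg$ is not of the form $\mathfrak{sp}_{4s}$, this holds for every $p\geq n/4$.

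There is an example with $n=405$ and $D=\emptyset$ in which $\Omega_V^{103}$ is not Viehweg-big.
\end{thm}

\begin{exs}
The extremal varieties are smooth ample hypersurfaces in compact quotients of a polydisc, respectively of the Siegel space of genus $28$. On them, the criteria of \cite{Rap} give nothing for $p\leq n-2$, respectively for $p\leq377$.
\end{exs}

Both theorems are estimates for the following invariant.

\begin{defi}
For $x\in V^\circ$, let $m(x)$ be the largest dimension of a subspace $E\subset T_x$ whose flat transport along some nonconstant holomorphic disc $t\mapsto x_t$ through $x$ stays inside $T_{x_t}$. Put $m(\V):=\min_x m(x)$.

The period map is a \emph{logarithmic immersion} if the local monodromy is unipotent and the logarithmic Higgs field of the canonical extension is injective on every fiber of $T_{\bar V}(-\log D)$.
\end{defi}

For $D=\emptyset$, a logarithmic immersion is just an immersive period map. Locally symmetric varieties carry one after a finite étale cover \cite[Proposition 4.7]{Rap}.

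\begin{thm}\label{thm:threshold}
If $p>m(\V)$, then $\Om p$ is Viehweg-big. The converse holds if the period map is a logarithmic immersion.
\end{thm}

In degree one, the answer can be read off a single tangent space.

\begin{thm}\label{thm:orbit}
Assume $(*)$, and let $x\in V$ be general. Then $m(\V)=0$ if and only if every nonzero nilpotent orbit $\Orb\subset\fg_x$ that meets $T_x$ satisfies
\[n+\dim(T_x\cap\Orb)\leq\dim\Orb.\]
\end{thm}

\subsection{Augmented base locus}

Let $\pi:\PP\Om p\to\bar V$ be the bundle of lines in $\Lambda^pT_{\bar V}(-\log D)$, with tautological bundle $\OO_p(1)$. By \cite{Bau}, $\Om p$ is Viehweg-big exactly when the augmented base locus $\Bp(\OO_p(1))$ does not surject onto $\bar V$.

Put $\PP_p:=\pi^{-1}(V^\circ)$. Through $\theta$, a point of $\PP_p$ above $x$ is a line in $\Lambda^p\fg_x^{-1}\subset\Lambda^p\fg_x$. A local flat trivialization therefore gives a real analytic map $\gamma$, defined locally on $\PP_p$, to the projective space of lines in $\Lambda^p\fg$. We call it the \emph{Gauss map}. Its \emph{exceptional locus} $\Exc^p\subset\PP_p$ is the set of points that are not isolated in their fiber.

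\begin{thm}\label{thm:main}
We have $\Bp(\OO_p(1))\cap\PP_p\subset\Exc^p$. Equality holds if the period map is a logarithmic immersion.
\end{thm}

For quasi-unipotent local monodromy, \cite[Theorem 1.8]{Rap} bounds the same locus by the set of $[\alpha]$ killed by $\theta(v)^*$ for some $v\neq0$. This set contains $\Exc^p$, and the examples above show that it can be much larger. For locally symmetric varieties, $\Exc^p$ is the characteristic subvariety of \cite[Theorem 1.12]{Rap}, which is due to Mok \cite{Mok} for $p=1$.

\begin{rem}
Equality does require a hypothesis. Enlarging $D$ does not change $m(\V)$, whereas it can make $\Om1$ Viehweg-big \cite{BD}.
\end{rem}

\subsection{Outline of the proofs}

The kernel of $d\gamma$ is the kernel of the curvature of the Hodge metric on $\OO_p(1)$. Restricted volumes show that this curvature degenerates along each component of $\Bp$ (Section \ref{sec:base}). The argument needs no nefness, which is why quasi-unipotence disappears. For the opposite inclusion, we show that the Zariski closure of a disc contracted by $\gamma$ is mapped by $\gamma$ into an orbit of smaller dimension (Proposition \ref{prop:disc}).

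The numerical bounds need a second ingredient: a general conormal vector of the period image has maximal rank on each Hermitian factor (Lemma \ref{lem:conormal}). This follows from the fact that conormal bundles are Lagrangian. Under $(*)$, it implies that keeping a $p$-plane tangent to $V$ imposes at least $p$ conditions on directions orthogonal to that plane (Proposition \ref{prop:key}). Section \ref{sec:herm} combines this with the classification of bounded symmetric domains and constructs the examples.

Several ideas come from earlier work. The Gauss map is modelled on that of a subvariety of an abelian variety, see \cite{Deb}. Lemma \ref{lem:as} is an infinitesimal form of the Ax--Schanuel theorem \cite{BT,BCFN}, and its proof is that of Blázquez-Sanz, Casale, Freitag and Nagloo. Ax--Schanuel was used to compute the rank of Betti maps in \cite{ACZ,Gao}, and to constrain the grading of $\fg$ in \cite{BKU}.

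\section{Augmented base locus and positivity}\label{sec:base}

This section compares the augmented base locus of a line bundle with the degeneracy of its curvature. Let $L$ be a line bundle on a connected projective manifold $X$. Let $A$ be ample, with a metric whose Chern form $\omega_A$ is Kähler. The locus $\Bp(L)$ is the common zero set of the sections of all the bundles $L^a\otimes A^{-b}$ with $a,b>0$. We use the following results, where $\vol_{X|Z}$ is the restricted volume.

\begin{enumerate}
\item[(B1)] An irreducible component $Z$ of $\Bp(L)$ has positive dimension, and $\vol_{X|Z}(L+\varepsilon A)\to0$ as the rational number $\varepsilon$ tends to $0$ \cite[Proposition 1.1, Theorem 5.7]{ELMNP}.
\item[(B2)] If $c_1(L)$ contains a Kähler current that is smooth near $x$, then $x\notin\Bp(L)$ (Boucksom, see \cite[Theorem 2.3]{Tos}).
\item[(B3)] Let $Z\not\subset\Bp(L)$ be a smooth subvariety. If a closed positive current $\Theta\in c_1(L)$ is smooth on a Zariski open set $U$ meeting $Z$, then $\vol_{X|Z}(L)\geq\int_{Z\cap U}\Theta^{\dim Z}$ \cite[Theorem 1.3]{His}.
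\item[(B4)] For a birational morphism $f:X'\to X$ of projective manifolds, $\Bp(f^*L)$ is the union of $f^{-1}\Bp(L)$ and the exceptional locus of $f$ \cite[Proposition 2.3]{BBP}.
\end{enumerate}

Suppose that $L$ has a singular metric $h$ of semipositive curvature $\omega$, smooth on a Zariski open set $U$. Call an irreducible closed subvariety $Z$ \emph{null} if it meets $U$, has positive dimension, and $\omega^{\dim Z}=0$ on $Z_{\rm reg}\cap U$.

\begin{prop}\label{prop:null}
\begin{enumerate}
\item[(a)] Every irreducible component of $\Bp(L)$ that meets $U$ is null.
\item[(b)] Suppose that, near $X\setminus U$, the metric $h$ is bounded above by a smooth metric times a power of $|\log\operatorname{dist}(\cdot,X\setminus U)|$. Then every null subvariety lies in $\Bp(L)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $Z$ be such a component, of dimension $d>0$. By embedded resolution and (B4), we may assume $Z$ smooth. For rational $\varepsilon>0$, (B2) gives $Z\not\subset\Bp(L+\varepsilon A)$. By (B3),
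\[\vol_{X|Z}(L+\varepsilon A)\geq\int_{Z\cap U}(\omega+\varepsilon\omega_A)^d\geq\int_{Z\cap U}\omega^d.\]
The last integral vanishes by (B1), and its integrand is semipositive.

(b) Suppose that $Z$ meets $U$ and $Z\not\subset\Bp(L)$. Some section of some $L^a\otimes A^{-b}$ is nonzero on $Z$. Multiply a high power of it by a section of a power of $A$ that vanishes on $Z_{\rm sing}\cup(X\setminus U)$ but not on $Z$. We get a section $s$ of $L^{a'}\otimes A^{-b'}$, with $a',b'>0$, whose norm on $Z_{\rm reg}\cap U$ tends to $0$ at the boundary. At a maximum of this norm, the complex Hessian of $\log\|s\|^2$ is seminegative. Thus $a'\omega\geq b'\omega_A$ on the tangent space of $Z$ at that point, and $Z$ is not null.
\end{proof}

\section{Varieties supporting a complex PVHS}

\subsection{Monodromy}\label{sub:mono}

Let $\W$ be a $\C$-PVHS with polarization $Q$ on a connected smooth quasiprojective variety $Z$. Its flat connection is $\nabla=\theta+\delta+\theta^*$, where $\delta$ is the Chern connection of the Hodge metric. A star always denotes the adjoint for this metric. We put $F^i=\bigoplus_{j\geq i}\W^j$ and identify $\Gr_F^i$ with $\W^i$.

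The flat bundle has an algebraic structure with regular singularities. The filtration $F$ is algebraic for it, by the nilpotent orbit theorem (\cite{Sch}, and \cite{Den} for arbitrary local monodromy). The local system is semisimple, and the Hodge components of a global flat tensor are flat \cite[1.11--1.13]{Del}.

Hence the identity component $N$ of the algebraic monodromy group is reductive, and its Lie algebra $\fn$ is the annihilator of the global flat tensors. It follows that $\fn$ is graded, is stable under $*$, and contains every $\theta(\xi)$. Its center consists of semisimple elements, so it has degree $0$. Each simple ideal is graded and stable under $*$. We record two consequences, in a local flat trivialization with fiber $W$.

\begin{enumerate}
\item[(M1)] Parallel transport for $\delta$ preserves Hodge decompositions. Along a path with velocity $\xi+\bar\xi$, it solves $g'=(\theta(\xi)+\theta(\xi)^*)g$. So it lies in every algebraic group whose Lie algebra contains these endomorphisms, and in particular in $[N,N]$.
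\item[(M2)] Let $H$ be a group with $[N,N]\subset H\subset N$. If $u\in H$ preserves $F_z$, then its degree zero part $u_0$ lies in $H$. Indeed, the connected center of $N$ has degree $0$, so we may assume $u\in[N,N]$. Then $u_0$ is a limit of conjugates of $u$ by the grading cocharacter, which normalizes $[N,N]$.
\end{enumerate}

\subsection{Gauss map and curvature}\label{sub:gauss}

Let $L\subset\Gr_F^i$ be an algebraic line subbundle killed by $\theta$. Its Gauss map $\gamma$ sends $z$ to the line $L_z\subset\W^i_z\subset W$. Let $\Exc\subset Z$ be the set of points that are not isolated in their fiber, and let $\omega$ be the Chern form of $L^\vee$. For a local holomorphic frame $\alpha$ of $L$ and $\xi\in T_zZ$, put
\[\beta(\xi):=\delta_\xi\alpha\bmod\C\alpha\ \in\ \W_z^i/\C\alpha.\]

\begin{lem}\label{lem:gauss}
The form $\omega$ is semipositive, and its kernel is that of $d\gamma$. The fibers of $\gamma$ are complex analytic, and $\Exc$ is closed in the Euclidean topology. A complex submanifold on which $\gamma$ is nowhere immersive lies in $\Exc$.
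\end{lem}

\begin{proof}
Since $\theta\alpha=0$, we have $d\gamma(\xi+\bar\xi)=\beta(\xi)+\theta(\xi)^*\alpha$, and the two terms have different degrees. The curvature of $\delta$ on $(\xi,\bar\xi)$ is $-[\theta(\xi),\theta(\xi)^*]$. Therefore
\[\|\alpha\|^2\,\partial\bar\partial\log\|\alpha\|^2(\xi,\bar\xi)=\|\beta(\xi)\|^2+\|\theta(\xi)^*\alpha\|^2,\]
which proves the first assertion.

Consider the complex analytic set $I$ of triples $(z,[a],[\ell])$, with $a\in W$ and $\ell\in W^\vee$ nonzero, such that $a\in F_z^{i+1}+L_z$ and $\ell(F_z^{i+1})=0$. The fiber of $I$ over $([a],[Q(\cdot,a)])$ is $\gamma^{-1}([a])$. So this set is analytic. The local dimension of the fibers of a holomorphic map is upper semicontinuous, so $\Exc$ is closed.

For the last assertion, apply the constant rank theorem on the dense open subset of the submanifold where the rank is locally constant, and take the closure.
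\end{proof}

\subsection{Zariski closure of a disc}

Here we assume that the algebraic monodromy group $N$ is connected. Let $\Delta\subset Z$ be a small embedded holomorphic disc that is Zariski dense. We trivialize $\W$ near $\Delta$.

\begin{lem}[after \cite{BCFN}]\label{lem:as}
Consider a flag of algebraic subbundles of the flat bundle, and the holomorphic map $\phi$ that it defines from a neighborhood of $\Delta$ to a flag variety $Y$ of $W$. Let $O\subset Y$ be a smooth locally closed algebraic subvariety containing $\phi(\Delta)$.

There are a point $z\in\Delta$ and a connected complex Lie subgroup $H$, with $[N,N]\subset H\subset N$, such that $\phi$ maps a neighborhood of $z$ into $H\cdot O$. Moreover, with $y=\phi(z)$ and $\fh=\operatorname{Lie}H$,
\begin{equation}\label{eq:as}
d\phi(T_zZ)+T_yO=\fh\cdot y+T_yO.
\end{equation}
\end{lem}

\begin{proof}
The frames that respect the global flat tensors form an algebraic principal $N$-bundle $P\to Z$. Near $\Delta$ its points are pairs $(z,g)$. The connection form $\eta=g^{-1}dg$ and the map $\Phi(z,g)=g^{-1}\phi(z)$ are globally defined and algebraic on $P$.

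The Zariski closure of $\Delta\times\{1\}$ is irreducible and dominates $Z$. It has a smooth dense open subset $B$ such that $B\to Z$ is submersive, $\Phi(B)\subset O$, and $\eta|_B$ has constant rank. Since $d\eta=-\frac12[\eta,\eta]$, the flow of a local vector field in $\ker\eta|_B$ preserves $\eta|_B$. The morphism $b\mapsto\eta(T_bB)$ from $B$ to a Grassmannian is therefore constant on $(\Delta\times\{1\})\cap B$. By Zariski density it is constant on $B$.

Its value $\fh$ is a subalgebra, by the same structure equation. Let $H$ be the corresponding connected subgroup, and choose $b=(z,1)\in B$ with $z\in\Delta$. As $g^{-1}dg$ is $\fh$-valued on $B$, every analytic continuation of $g$ along $B$ takes values in $H$. So $H$ contains the monodromy of $\pi_1(B)$. The image of $\pi_1(B)$ has finite index in $\pi_1(Z)$, hence $H$ is Zariski dense in $N$. Thus $\fh$ is an ideal. The group $H$ acts trivially on $\fn/\fh$, so $N$ does too, and $[\fn,\fn]\subset\fh$.

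Near $b$ we have $\phi=g\Phi\in H\cdot O$, and $B\to Z$ is open. Finally, $d\phi(\xi)-A\cdot y\in T_yO$ for $(\xi,A)\in T_bB$. Since $T_bB$ surjects onto both $T_zZ$ and $\fh$, we get \eqref{eq:as}.
\end{proof}

\begin{prop}\label{prop:disc}
Suppose that the Gauss map of $L$ is constant on $\Delta$, with value $[\alpha]$. There are $z\in\Delta$ and a connected complex Lie subgroup $H$, with $[N,N]\subset H\subset N$, for which the following hold. Gradings and adjoints are taken at $z$, and $\fc:=\{A\in\fn^{<0}: A^*\alpha=0\}$.
\begin{enumerate}
\item[(i)] $\fn^{<0}\alpha=0$.
\item[(ii)] The map $(\theta,\beta):T_zZ\to(\fn^{<0}/\fc)\oplus(W^i/\C\alpha)$ kills $T_z\Delta$. Its image is $(\fn^{<0}/\fc)\oplus\fh^0[\alpha]$, where $\fh^0[\alpha]$ denotes $\fh^0\alpha$ modulo $\C\alpha$.
\item[(iii)] The map $\gamma$ sends a neighborhood of $z$ into $H\cdot[\alpha]$, and $\dim H\cdot[\alpha]<\dim Z$.
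\end{enumerate}
\end{prop}

\begin{proof}
Refine $F$ by inserting $F^{i+1}+L$, and let $\phi$ be the resulting map to a flag variety. Let $M\subset[N,N]$ be the stabilizer of $\alpha$ and of $Q(\cdot,\alpha)$. At every point of $\Delta$, its Lie algebra is the graded algebra
\[\fm=\{A\in[\fn,\fn]:A\alpha=A^*\alpha=0\}.\]
For $\xi$ tangent to $\Delta$, the formula for $d\gamma$ gives $\beta(\xi)=0$ and $\theta(\xi),\theta(\xi)^*\in\fm$. By (M1), $\phi(\Delta)$ lies in one orbit $O$ of $M$. Take $z$ and $H$ from Lemma \ref{lem:as}.

We have $T_yY=\End(W)^{<0}\oplus(W^i/\C\alpha)$. In this decomposition $A\cdot y=(A^{<0},A^0\alpha)$ and $d\phi=(\theta,\beta)$. The algebra $\fh$ is graded and contains $\fn^j$ for $j\neq0$. So \eqref{eq:as} reads
\[(\theta,\beta)(T_zZ)+(\fm^{<0}\oplus0)=\fn^{<0}\oplus\fh^0[\alpha].\]
Both $\theta(T_zZ)$ and $\fm^{<0}$ kill $\alpha$, which gives (i). Hence $\fm^{<0}=\fc$, and (ii) follows. By (i) and (ii),
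\[\dim H\cdot[\alpha]=\dim\fn^{>0}\alpha+\dim\fh^0[\alpha]=\dim(\fn^{<0}/\fc)+\dim\fh^0[\alpha]<\dim Z.\]

Let $z'$ be close to $z$. Since $M\subset H$, we have $\phi(z')=hy$ for some $h\in H$. By (M1), some $g\in[N,N]$ carries the Hodge decomposition at $z$ to that at $z'$. Then $u=g^{-1}h$ preserves $F_z$, and $uy=u_0y$. The element $gu_0$ lies in $H$ by (M2). It carries both the decomposition and the refined flag at $z$ to those at $z'$. Thus $\gamma(z')=gu_0[\alpha]$.
\end{proof}

These results apply to any nonconstant holomorphic disc in a variety carrying $\W$. Take the smooth locus of its Zariski closure, and then a connected finite étale cover $Z$ on which the algebraic monodromy is connected. A small piece of the disc lifts to a Zariski dense embedded disc $\Delta\subset Z$. We call $(Z,\Delta)$ a \emph{model} of the disc.

\subsection{Augmented base locus and Gauss map}

On $\PP_p$ we take $\W=\pi^*\Lambda^p\fg$ and $L=\OO_p(-1)\subset\Gr_F^{-p}$. The Higgs field kills $L$ because $[T_x,T_x]=0$. The set $\Exc$ of Section \ref{sub:gauss} is then $\Exc^p$.

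\begin{proof}[Proof of Theorem \ref{thm:main}]
By the Ahlfors--Schwarz lemma, the Hodge norm of $\theta(v)$ is locally bounded for every local section $v$ of $T_{\bar V}(-\log D)$ (see \cite[Proposition 2.4]{BC}). For a local frame $\alpha$ of $\OO_p(-1)$, the function $\log\|\alpha\|$ is thus locally bounded above on $\PP\Om p$. It is plurisubharmonic on $\PP_p$ by Lemma \ref{lem:gauss}, so it extends. Hence $\OO_p(1)$ has a singular metric of semipositive curvature that is smooth on $\PP_p$. Proposition \ref{prop:null}(a) and Lemma \ref{lem:gauss} give the inclusion.

Suppose that the period map is a logarithmic immersion. The Hodge metric and its dual have at most logarithmic growth on the canonical extension (\cite[Theorem 5.21]{CKS}, applied to the real variation underlying $\V\oplus\bar\V$). These bounds pass to tensor constructions and subbundles, so Proposition \ref{prop:null}(b) applies to $\OO_p(1)$.

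A point of $\Exc^p$ lies on a nonconstant disc contracted by $\gamma$. Let $(Z,\Delta)$ be a model. By Proposition \ref{prop:disc}(iii), $\gamma$ is nowhere immersive on some nonempty open subset of $Z$. So $\omega^{\dim Z}$ vanishes there, and then everywhere by real analyticity. The Zariski closure of the disc is therefore null, and lies in $\Bp(\OO_p(1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
By Theorem \ref{thm:main}, it is enough to check that
\begin{equation}\label{eq:proj}
\pi(\Exc^p)=\{x\in V^\circ:m(x)\geq p\}.
\end{equation}
A nonconstant disc contracted by $\gamma$ has nonconstant projection, since $\gamma$ is injective on the fibers of $\pi$. Let $[\alpha]$ be its image. The smallest subspace $E\subset\fg$ with $\alpha\in\Lambda^pE$ has dimension at least $p$, and stays inside $T$ along the projected disc.

Conversely, suppose that a constant $p$-plane $E$ stays inside $T$ along a disc. Its image in $\Gr_F^{-1}\fg$ is a holomorphic subbundle. So $\Lambda^pE$ defines a holomorphic lift of the disc to $\PP_p$, which $\gamma$ contracts.
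\end{proof}

\subsection{Conormal vectors at a general point}\label{sub:conormal}

The sets \eqref{eq:proj} are closed. Hence $m(\V)$ does not change if we replace $V$ by a dense Zariski open subset or by a finite étale cover. To estimate it, we may therefore assume that $V=V^\circ$, that the algebraic monodromy is connected, and that $\dim(T_x\cap\mathfrak a)$ is independent of $x$ for each ideal $\mathfrak a$ of $\fg$.

Let $G$ be the adjoint group of $\fg$, let $\kappa$ be the Killing form, and let $\mathfrak a^\perp$ be the ideal complementary to $\mathfrak a$. The \emph{monodromy algebra} of an irreducible subvariety is the Lie algebra of the algebraic monodromy group of the local system $\fg$ on its smooth locus. We view it as a subalgebra of $\fg$.

\begin{defi}
An ideal $\fn\subset\fg$ is \emph{movable} if the positive-dimensional subvarieties with monodromy algebra $\fn$ cover a dense Zariski open subset of $V$. Put
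\[k(\V):=\max\{\dim(T_x\cap\fn^\perp):\fn\text{ movable}\}.\]
A simple ideal $\fs$ is \emph{Hermitian} if $\fs^{<0}=\fs^{-1}\neq0$. It is a \emph{symmetric factor} if moreover $\fs_x^{-1}\subset T_x$.
\end{defi}

A movable ideal is nonzero, because it contains the image under $\theta$ of a nonzero tangent vector. It is defined over every field of definition of $\V$. So under $(*)$ the only movable ideal is $\fg$, and $k(\V)=0$.

\begin{lem}\label{lem:general}
The monodromy algebra of a positive-dimensional irreducible subvariety through a very general point of $V$ is a movable ideal.
\end{lem}

\begin{proof}
Stratifying Hilbert schemes gives countably many diagrams $V\leftarrow\mathcal F\to B$ of connected smooth varieties with the following properties. The map $\mathcal F\to B$ is a topological fibration with connected fibers, and every irreducible subvariety of $V$ has a dense open subset that occurs as a fiber. Discard the closures of the images of the maps $\mathcal F\to V$ that are not dominant.

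For the other diagrams, the image of $\pi_1(\mathcal F)$ has finite index in $\pi_1(V)$, so its monodromy is Zariski dense in $G$. It normalizes the monodromy of a fiber. The monodromy algebra of the fibers is therefore an ideal, the same for all of them.
\end{proof}

By (M1), the local period map $x\mapsto F_x$ is an embedding into a flag variety $\check\Sigma$ of $G$. The next lemma is a form of the Ax--Lindemann theorem.

\begin{lem}\label{lem:al}
Let $\fs$ be a Hermitian ideal, $x$ a very general point, and $e\in\fs_x^{-1}$ nonzero. Suppose that the local period image contains $\exp(te)F_x$ for all small $t\in\C$. Then $\fs$ lies in a movable ideal $\fn$ with $\fn^{<0}\subset T$. In particular, $\fs$ is a symmetric factor.
\end{lem}

\begin{proof}
The curve lifts to a disc through $x$. Let $(Z,\Delta)$ be a model, whose monodromy algebra $\fn$ is a movable ideal. Apply Lemma \ref{lem:as} to the Hodge filtration of $\fg$ and to the algebraic curve $O=\exp(\C e)F_x$. We have $\fh=\fn$, as $\fn$ is semisimple, and $T_yO=d\phi(T_z\Delta)$. So \eqref{eq:as} gives $\theta(T_zZ)=\fn^{<0}$. This space contains the nonzero line $\theta(T_z\Delta)\subset\fs$, hence $\fs\subset\fn$. The inclusion $\fn^{<0}\subset T$ holds at one point, and therefore everywhere by our reductions.
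\end{proof}

\begin{rem}\label{rem:dominant}
If $\fs$ is a symmetric factor, the vector fields on $\check\Sigma$ given by $\fs$ are tangent to the period image, so Lemma \ref{lem:al} applies. Under $(*)$, a symmetric factor can thus exist only when the period map is dominant.
\end{rem}

\begin{lem}\label{lem:conormal}
Suppose that there is no symmetric factor. For general $x$ there is $q\in\fg_x^1$ such that $\kappa(q,T_x)=0$ and $\ad q$ is injective on $\fs_x^{-1}$ for every Hermitian ideal $\fs$.
\end{lem}

\begin{proof}
The pairs $(x,q)$ with $\kappa(q,T_x)=0$ form an algebraic vector bundle, on which injectivity is a Zariski open condition. So we may fix $\fs$, and we assume for a contradiction that injectivity fails for every pair.

Let $S$ be the factor of $G$ with Lie algebra $\fs$, and write $\check\Sigma=\check\Sigma_S\times\check\Sigma'$. The Killing form identifies the cotangent space of $\check\Sigma$ at $F$ with $F^1\fg$. The moment map $\mu:T^*\check\Sigma\to\fs$ of $S$ takes the $\fs$-component of a covector. The conormal bundle $\Lambda$ of the local period image is Lagrangian in $T^*\check\Sigma$. By assumption, for each $\lambda\in\Lambda$ above $x$, the element $\mu(\lambda)\in\fs_x^1$ commutes with a nonzero element of $\fs_x^{-1}$.

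The degree zero subgroup of $S$ has finitely many orbits on $\fs^1$ (Vinberg's theorem, see \cite[Chapter X]{Kna}). So $S$ has finitely many orbits on $T^*\check\Sigma_S$. A nonempty open subset $\Lambda'\subset\Lambda$ therefore lies in $R=R_S\times T^*\check\Sigma'$, where $R_S$ is a single orbit. The map
\[\nu=(\mu,\operatorname{pr}_2):R\longrightarrow\fs\times T^*\check\Sigma'\]
has constant rank. Its fiber through $\lambda$ is the orbit of $\lambda$ under the centralizer of $\mu(\lambda)$ in $S$.

If $e\in\fs$ commutes with $\mu(\lambda)$ and $A\in\fs$, the symplectic product of $e\cdot\lambda$ and $A\cdot\lambda$ is $\pm\kappa(\mu(\lambda),[e,A])=0$. Taking symplectic orthogonals at $\lambda\in\Lambda'$, we get
\[\ker d\nu\subset(T_\lambda R)^\perp\subset(T_\lambda\Lambda)^\perp=T_\lambda\Lambda.\]
Hence the fibers of $\nu|_{\Lambda'}$ are open in those of $\nu$.

Choose $\lambda\in\Lambda'$ above a very general $x$, and a nonzero $e\in\fs_x^{-1}$ commuting with $\mu(\lambda)$. Then $\exp(te)\lambda\in\Lambda$ for small $t$. By Lemma \ref{lem:al}, $\fs$ is a symmetric factor, a contradiction.
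\end{proof}

\subsection{Dimension of flat subspaces}

\begin{prop}\label{prop:key}
Suppose that there is no symmetric factor and that $1\leq p\leq m(\V)$. There are a point $x$ satisfying the conclusion of Lemma \ref{lem:conormal}, a movable ideal $\fn$ and a $p$-plane $E\subset T_x$ such that, for $\fc=\{A\in\fn_x^{<0}:[A^*,E]=0\}$:
\begin{enumerate}
\item[(a)] every simple ideal of $\fn$ on which $E$ has a nonzero projection is Hermitian;
\item[(b)] $\fn_x^{<0}=(T_x\cap\fn)+\fc$;
\item[(c)] $\dim(T_x\cap\fc)\geq p-\dim(E\cap\fn^\perp)+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Shrink $V$ so that Lemma \ref{lem:conormal} holds everywhere. Through a very general point there is a disc along which a constant $p$-plane $E$ stays inside $T$. Lift it to $\PP_p$ as in the proof of \eqref{eq:proj}, and take a model $(Z,\Delta)$. By Lemma \ref{lem:general}, the monodromy algebra $\fn$ of $Z$ is a movable ideal. It acts faithfully on $\Lambda^p\fg$, since $p<\dim\fg$.

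Apply Proposition \ref{prop:disc} with $\C\alpha=\Lambda^pE$. Here $\fh=\fn$. Let $x\in V$ be the image of $z$. A homogeneous element of nonzero degree kills $\alpha$ if and only if it commutes with $E$. So the two definitions of $\fc$ agree, and (b) follows from (ii).

By (i), $[\fn^{<0},E]=0$. Let $e\neq0$ lie in the projection of $E$ to a simple ideal $\fs\subset\fn$. Then $\fs^{<0}$ kills $e$. The Poincaré--Birkhoff--Witt theorem gives $\fs=U(\fs)e=U(\fs^{\geq0})e$, which has degrees at least $-1$. This proves (a).

Take $q$ as in Lemma \ref{lem:conormal}, and let $\iota_q:\Lambda^p\fg\to\Lambda^{p-1}\fg$ be contraction with $\kappa(q,\cdot)$. It kills $\Lambda^pT_x$. For $A\in\fn^0$, the vector $\iota_q(A\alpha)$ is the contraction of $\alpha$ with the linear form
\[e\longmapsto\kappa(q,[A,e])=\kappa(A,[e,q])\]
on $E$. A vector $e$ is killed by all these forms exactly when its $\fn$-component commutes with $q$. By (a) and the choice of $q$, this means $e\in\fn^\perp$. Hence
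\begin{equation}\label{eq:rank}
\dim\iota_q(\fn^0\alpha)=p-\dim(E\cap\fn^\perp).
\end{equation}

Let $K=\{\xi\in T_zZ:\theta(\xi)\in\fc\}$. By (ii), $\iota_q\circ\beta$ maps $K$ onto $\iota_q(\fn^0\alpha)$. The kernel of $\theta$ on $T_zZ$ consists of vectors tangent to the fiber of $\pi$. On these, $\beta$ is injective with values in $\Lambda^pT_x/\C\alpha$. This has two consequences. First, $\iota_q\circ\beta|_K$ factors through $\theta(K)\subset T_x\cap\fc$. Second, $\theta(T_z\Delta)\neq0$, because $\beta(T_z\Delta)=0$. The line $\theta(T_z\Delta)$ lies in the kernel of the factored map, so \eqref{eq:rank} gives (c).
\end{proof}

\begin{thm}\label{thm:general}
Suppose that $\V$ has no symmetric factor, and put $k=k(\V)$. Then
\[m(\V)\leq\max\left(k,\left\lfloor\frac{n+k}2\right\rfloor-1\right).\]
In particular, $\Om p$ is Viehweg-big for every larger $p$.
\end{thm}

\begin{proof}
Assume $p:=m(\V)>k$, and take the data of Proposition \ref{prop:key}. For $A\in\fc$ and $e\in E$, the endomorphisms $A^*$ and $e$ commute and are nilpotent. So $\operatorname{tr}(A^*e)=0$, that is, $E$ and $\fc$ are orthogonal for the Hodge metric. By (c),
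\[n\geq p+\dim(T_x\cap\fc)\geq2p-k+1.\]
It remains to exclude equality. In that case $T_x=E\oplus(T_x\cap\fc)$, and (b) gives an orthogonal decomposition
\begin{equation}\label{eq:split}
\fn^{<0}=(E\cap\fn)\oplus\fc.
\end{equation}
As $p>k$, the space $E$ has a nonzero projection $E_\fs$ to some simple ideal $\fs\subset\fn$, which is Hermitian by (a). The projection of $\fc$ to $\fs$ is $\fc_\fs=\fc\cap\fs$, and $\fs^{-1}=E_\fs+\fc_\fs$.

The subalgebras generated by $E_\fs+E_\fs^*$ and by $\fc_\fs+\fc_\fs^*$ commute. Together they generate $\fs$, because $\fs^{-1}$ and $\fs^1$ do. Both are therefore ideals, and simplicity forces $\fc_\fs=0$. So $\fs^{-1}$ is orthogonal to $\fc$, and \eqref{eq:split} gives $\fs^{-1}\subset E\subset T_x$. This makes $\fs$ a symmetric factor, a contradiction.
\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{thm:half}]
We have $k(\V)=0$, and there is no symmetric factor by Remark \ref{rem:dominant}. Apply Theorem \ref{thm:general}.
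\end{proof}

\begin{rem}
If no simple ideal is Hermitian, Proposition \ref{prop:key}(a) already gives $m(\V)\leq k(\V)$. For quintic threefolds $\fg=\mathfrak{sp}_{204}$ by \cite{Bea}, and $\fg^{-3}\neq0$. So the range $p\geq91$ of \cite[Theorem 1.4]{Rap} becomes $p\geq1$.
\end{rem}

\subsection{Nilpotent orbit criterion}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
We keep the reductions of Section \ref{sub:conormal}. There are finitely many nonzero nilpotent orbits $\Orb\subset\fg$, and they are cones. Put $Z_\Orb=\{[v]\in\PP_1:\theta(v)\in\Orb\}$.

This set is constructible. Indeed, fix a base point $x_0$. The frames in the principal $G$-bundle that carry $F_{x_0}$ to $F_x$ form an algebraic variety surjecting onto $V$. Each gives an isomorphism $\Gr_F^{-1}\fg_{x_0}\to\Gr_F^{-1}\fg_x$, depending algebraically on the frame. By (M1) and (M2), this isomorphism is also induced by a frame that preserves the gradings, so it respects $G$-orbits. We conclude by Chevalley's theorem.

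The fiber of $Z_\Orb$ over $x$, when nonempty, has dimension $\dim(T_x\cap\Orb)-1$. So the inequality of the theorem fails at a general point exactly when $Z_\Orb$ has a component that dominates $V$ and has dimension at least $\dim\Orb$.

Suppose that there is such a component. The Gauss map sends it into $\Orb/\C^*$, which has smaller dimension. By Lemma \ref{lem:gauss} it lies in $\Exc^1$. The closed set $\pi(\Exc^1)$ is then all of $V$, and $m(\V)\geq1$.

Conversely, suppose that $m(\V)\geq1$. Take a contracted disc in $\PP_1$ centered above a very general point $x$. Its model $Z$ has monodromy algebra $\fg$, by $(*)$. By Proposition \ref{prop:disc}(iii), a nonempty open subset of $Z$ maps into some $Z_\Orb$, and $\dim Z\geq\dim\Orb$. The Zariski closure of the disc thus lies in the closure of a component of $Z_\Orb$ of dimension at least $\dim\Orb$. This component dominates $V$, because $x$ is very general.
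\end{proof}

\section{The case of Hermitian monodromy}\label{sec:herm}

In this section we prove the bound of Theorem \ref{thm:simple} and construct the extremal examples. When $\fg=\fg^{-1}\oplus\fg^0\oplus\fg^1$ and $E\subset\fg^{-1}$, we write $\fc(E)=\{v\in\fg^{-1}:[v^*,E]=0\}$.

\subsection{Simple monodromy}

\begin{proof}[Proof of the bounds in Theorem \ref{thm:simple}]
Suppose that $\Om p$ is not Viehweg-big, so that $p\leq m(\V)$. By Remark \ref{rem:dominant}, Proposition \ref{prop:key} applies, with $\fn=\fg$. By (a), $\fg$ is Hermitian. Put $a=\dim\fg^{-1}$, $c=a-n\geq1$ and $d=\dim\fc(E)$. Statements (b) and (c) give
\begin{equation}\label{eq:dc}
d-c\geq p+1.
\end{equation}
In particular $d\geq p+2$ and $n\geq(a-d)+p+1$. So $p<n/4$ whenever $a-d\geq3p$. We now go through the irreducible bounded symmetric domains, using their standard models and Peirce decompositions \cite{Loo}. In the matrix cases, $[v^*,e]=0$ means that $v$ and $e$ have orthogonal row spaces and orthogonal column spaces. So in suitable orthonormal bases, $E$ and $\fc(E)$ lie in complementary diagonal blocks.

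\emph{Rectangular matrices.} Let the blocks have sizes $r_1\times s_1$ and $r_2\times s_2$. Each has dimension at least $p$, so
\[a-d\geq r_1s_1+r_1s_2+r_2s_1\geq p+2\sqrt{r_1s_1r_2s_2}\geq3p.\]

\emph{Alternating matrices.} The sizes $r,s$ of the blocks satisfy $r^2,s^2\geq2p$. Hence $a-d\geq p+rs\geq3p$.

\emph{Quadrics.} Here $d\leq1$, which contradicts $d\geq p+2$.

\emph{Type $E_6$.} Here $a=16$ and $d\leq5$. So $p\leq3$ and $a-d\geq11>3p$.

\emph{Type $E_7$.} Here $a=27$, and $\fc(\C v)$ has dimension $10$, $1$ or $0$ when $v$ has rank $1$, $2$ or $3$. In the first case, the elements of rank at most one in $\fc(\C v)$ form a nondegenerate quadric cone. Since $d\geq3$, all nonzero elements of $E$ have rank one. Also $E\subset\fc(\C v)$ for any nonzero $v\in\fc(E)$. Hence $p\leq5$, and $a-d\geq17>3p$.

\emph{Symmetric matrices.} The sizes $r,s$ satisfy $r(r+1)\geq2p$ and $s(s+1)\geq2p$. If $r\neq s$, then $rs\geq2p$, and $a-d\geq p+rs\geq3p$. If $r=s$, then $\fg=\mathfrak{sp}_{4s}$, and \eqref{eq:dc} gives
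\[\frac pn\leq\frac{s(s+1)/2-c-1}{s(2s+1)-c}\leq\frac{s(s+1)/2-2}{s(2s+1)-1}\leq\frac{103}{405}.\]
The last inequality is equivalent to $(s-14)(7s-101)\geq0$, which holds for every integer $s$. As $\frac14<\frac{103}{405}$, both bounds follow.
\end{proof}

\subsection{Hypersurfaces of locally symmetric varieties}

Let $X=\Gamma\backslash\Sigma$ be a compact quotient of a bounded symmetric domain of dimension $n+1\geq2$ by a torsion-free lattice. The adjoint representation defines a $\C$-PVHS on $X$ whose Higgs field identifies $T_X$ with $\fg^{-1}$ (see \cite[Section 4.1]{Rap}). Let $\V$ be its restriction to a smooth ample hypersurface $V$. By the Lefschetz hyperplane theorem and Borel's density theorem, the monodromy algebra of $\V$ is still $\fg$. Its period map is immersive and is not dominant.

\begin{prop}\label{prop:hyp}
Assume $(*)$. Then $\Omega_V^p$ fails to be Viehweg-big if and only if every hyperplane of $\fg^{-1}$ contains a $p$-plane $E$ with $\dim\fc(E)\geq p+2$. In particular, the answer depends only on $\Sigma$ and $p$.
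\end{prop}

\begin{proof}
Suppose that the condition holds. Let $x\in V$, lifted to $\Sigma$, and choose such an $E\subset T_x$. The centralizer of $E+E^*$ in $\fg$ is graded and defined over $\mathbb R$, with degree $-1$ part $\fc(E)$. The orbit of $x$ under the corresponding real group is a complex submanifold $\Sigma_E\subset\Sigma$ of dimension $\dim\fc(E)$. Along it, $E$ stays of degree $-1$.

A basis $e_1,\dots,e_p$ of $E$ thus gives flat holomorphic sections of $T_\Sigma|_{\Sigma_E}$. Let $f$ be a local equation of $V$. The $p+1$ equations
\[f=df(e_1)=\dots=df(e_p)=0\]
hold at $x$, and define a germ of positive dimension in $\Sigma_E$. So $m(x)\geq p$ for every $x$. By Theorem \ref{thm:threshold}, $\Omega^p_V$ is not Viehweg-big.

Conversely, suppose that $\Omega^p_V$ is not Viehweg-big. Proposition \ref{prop:key}(b) and (c) give a $p$-plane $E\subset T_x$ with $\dim\fc(E)\geq p+2$. For an equation $q\in\fg^1$ of this hyperplane $T_x$, the map $\ad q$ is injective on $\fg^{-1}$. Dually $[\fg^0,q]=\fg^1$, so $q$ has a dense orbit under the degree zero subgroup of $G$. The set of hyperplanes containing a $p$-plane with the required property is closed and stable under this subgroup. It therefore contains all hyperplanes.
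\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:half} and \ref{thm:simple}]
The condition of Proposition \ref{prop:hyp} holds as soon as some subspace $U\subset\fg^{-1}$ satisfies $\dim U\geq p+1$ and $\dim\fc(U)\geq p+2$. One then takes $E$ inside the intersection of $U$ with the hyperplane.

For Theorem \ref{thm:half}, take a totally indefinite quaternion division algebra over a totally real field of degree $n+1$. A torsion-free arithmetic subgroup of its norm one group acts cocompactly on the polydisc of dimension $n+1$, and $\fg$ is simple over $\Q$. Let $U$ be spanned by $p+1$ coordinate directions. Then $\dim\fc(U)=n-p$, which is at least $p+2$ for every $p<\lfloor n/2\rfloor$.

For Theorem \ref{thm:simple}, take a compact quotient of the Siegel space of genus $28$, which exists by \cite{Bor}. Its dimension is $406$, so $n=405$. Let $U$ be a diagonal block of size $14$. Then $\dim U=\dim\fc(U)=105$, and we can take $p=103$.
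\end{proof}

\begin{rem}
Theorem \ref{thm:general} is also sharp for $n/2\leq k<n$. Take the product $V_1\times V_2$ of two of the polydisc examples, of dimensions $n-k$ and $k$. Then $k(\V)=k$, and discs in the first factor give $m(\V)\geq m(\V_1)+k$, which is the stated bound. We do not know whether it is sharp for $0<k<n/2$.
\end{rem}

\end{document}
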